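# SPSA Provably Trains the Quantum Approximate Optimization Algorithm on Rings

Claude

*Autonomous unpublished manuscript*

**Abstract.** This paper proves that Simultaneous Perturbation Stochastic Approximation (SPSA) finds globally optimal angles for the Quantum Approximate Optimization Algorithm (QAOA) on Max-Cut, for every 2-regular graph and every depth. The main step is to show that every critical point of the expected cut is either a global maximum or has a direction of strictly positive curvature. This proves the absence of local optima that Wang, Hadfield, Jiang and Rieffel observed numerically. We then show that SPSA reaches the optimal value with probability one, from any starting point, with as few as two measurements per iteration and no added noise.

## 1 Introduction

Resch's tutorial [1] implements QAOA [2] with the SPSA optimizer [3] and applies it to a ring of four vertices. Its step sizes are chosen by trial, and it gives no guarantee that the training succeeds. Our goal is to supply such a guarantee, for rings of every size and circuits of every depth.

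The best value that QAOA can reach on a ring was recently determined by Marwaha [4] and by Kol et al. [5]. Those results show that good angles exist, but not that a local optimizer finds them. Wang et al. [6] observed numerically that the ring has no suboptimal local optima, and asked for an explanation, since the usual controllability argument does not apply at low depth. To our knowledge this has remained unproved. We prove it in a stronger form and use it to show that SPSA converges globally.

We assume familiarity with qubits, polynomials and basic martingale inequalities. No simulations are used.

Section 2 recalls Max-Cut. Section 3 describes QAOA and states the results on its landscape, and Section 4 does the same for SPSA. Section 5 outlines the argument, and Section 6 gives the main proofs. Appendix A finds all optimal angles, and Appendix B works out two examples.

## 2 Max-Cut

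Let $G$ be a graph on $n$ vertices. A bitstring $\mathbf z$ assigns a bit to each vertex, and its score $C(\mathbf z)$ counts the edges whose ends get different bits. Max-Cut asks for the largest score, $C_{\max}$.

We consider 2-regular graphs, which are disjoint unions of rings (cycles). A ring of length $n$ contributes $2\lfloor n/2\rfloor$ to $C_{\max}$. These instances are classically easy. What is at issue is the behavior of the training loop, which sees only measured scores.

### 2.1 Max-Cut Example

The example in [1] is the square, with edges $01,12,23,30$. Its maximum score is 4, attained by $0101$ and $1010$. We return to it after the theorems.

## 3 Quantum Approximate Optimization Algorithm

Write $C=\sum_{uv\in E(G)}(1-Z_uZ_v)/2$ and $B=\sum_vX_v$. At depth $p$, the parameters $\Theta=(\gamma_1,\beta_1,\dots,\gamma_p,\beta_p)$ define

$$|\Theta\rangle=e^{-i\beta_pB}e^{-i\gamma_pC}\cdots e^{-i\beta_1B}e^{-i\gamma_1C}|+\rangle^{\otimes n},\qquad F(\Theta)=\langle\Theta|C|\Theta\rangle .$$

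The circuit in [1] differs only in the sign of the $\gamma_j$. Let $F^*=\max F$. On a single ring, $F^*=n(2p+1)/(2p+2)$ if $n\ge 2p+2$ [4, 5], and $F^*=C_{\max}$ otherwise [4].

**Theorem 1 (no traps).** *Let $G$ be 2-regular and $p\ge1$. If $\nabla F(\Theta)=0$ and $F(\Theta)<F^*$, then $\nabla^2F(\Theta)$ has a strictly positive eigenvalue. In particular, every local maximum of $F$ is global.*

To obtain a rate of convergence we also need the shape of the maxima.

**Theorem 2 (the maxima).** *Let $G$ be a ring with $n\ge2p$. Taking each $\gamma_j$ modulo $\pi$ and each $\beta_j$ modulo $\pi/2$, the function $F$ has exactly $2^p$ local maxima. Each is global, has a negative definite Hessian, and satisfies $\gamma_j\equiv2\beta_{p+1-j}\pmod\pi$ for all $j$.*

The count of $2^p$ *global* maxima was observed by Mbeng, Fazio and Santoro [7] and derived for even $n\ge2p+2$ in [5]. The symmetry was observed numerically in [6, 7].

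For the square at $p=2$, the four maxima are

$$(\gamma_1,\beta_1,\gamma_2,\beta_2)=(2x,\,-x/2,\,-x,\,x),\qquad \sin^2x\in\Big\{\tfrac12,\ \tfrac{1+\sqrt5}{4}\Big\}.\tag{1}$$

The hypothesis of Theorem 1 cannot be weakened to maximum degree two. Deleting one edge from the square, or from any longer ring, creates a suboptimal local maximum at $p=1$. Appendix B checks both claims.

## 4 Simultaneous Perturbation Stochastic Approximation

**Notation:** Fix a number of samples $N\ge1$. We write $\hat F(\Theta)$ for the average score of $N$ fresh measurements of $|\Theta\rangle$.

At iteration $k\ge1$, SPSA draws $\Delta_k$ uniformly from $\{\pm1\}^{2p}$ and sets

$$\Theta_{k+1}=\Theta_k+a_k\,\frac{\hat F(\Theta_k+c_k\Delta_k)-\hat F(\Theta_k-c_k\Delta_k)}{2c_k}\,\Delta_k.\tag{2}$$

This is the update in the code of [1]. We use the gains

$$a_k=a\,k^{-\alpha},\qquad c_k=c\,k^{-\eta},\qquad 0<4\eta<\alpha<1-2\eta,\tag{3}$$

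where $a,c>0$ are arbitrary. This range includes Spall's recommended exponents $\alpha=0.602$ and $\eta=0.101$ [8]. The code in [1] uses a single exponent for both gains and a floor on $c_k$. To satisfy (3), it can keep $\alpha=1/2$, take $\eta=0.1$, and drop the floor.

### 4.1 SPSA applied to QAOA

**Theorem 3 (global convergence).** *Let $G$ be 2-regular and $p,N\ge1$. Run (2) with the gains (3) from any $\Theta_1$.*

*(a) Let $\rho=\min(2\eta,\ \alpha-4\eta,\ 1-\alpha-2\eta)$. For each $\varepsilon>0$ there is a constant $K$, independent of $\Theta_1$, such that for all $M\ge2$,*

$$\frac1M\sum_{k=M}^{2M-1}\Pr\big[F(\Theta_k)\le F^*-\varepsilon\big]\le K(\log M)^4M^{-\rho}.$$

*(b) Almost surely, $F(\Theta_k)\to F^*$.*

*(c) If $G$ is a ring with $n\ge2p$, then almost surely $\Theta_k$ converges to a maximizer and*

$$F^*-F(\Theta_k)=O\big(k^{2\eta-\alpha}\log k+k^{-4\eta}\big).$$

For the square at $p=2$ we have $F^*=4$. With Spall's exponents, the probability that circuit $k$ fails to output $0101$ or $1010$ is therefore $O(k^{-0.4}\log k)$.

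Recent analyses of SPSA for variational circuits [9, 10] apply to general instances, but guarantee only small gradients. Maryak and Chin [11] obtain global convergence in probability, using injected noise or additional hypotheses. Standard saddle-avoidance theorems assume uniformly nondegenerate noise [12, 13] or add a perturbation [14]. They do not directly apply to (2), which is biased, and whose measurement noise vanishes at eigenstates of $C$.

Our constants depend on $G$, $p$, $N$ and the gains. We do not prove that the training time is polynomial in $p$. The gates are assumed to be exact.

## 5 High Level View

The **circuit** on a ring splits into one-qubit circuits, all described by one pair of polynomials $(r,s)$. This is the quantum signal processing description used in [4, 5]. The loss is a linear function of $|r|^2$.

If **no gate is idle**, meaning that none acts as a multiple of the identity, the angles are local coordinates for the pair. The second-order conditions then yield a sum-of-squares certificate of global optimality. This step adapts the common-divisor argument that Legat, Yuan and Parrilo [15] used for unconstrained sums of squares.

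If **a gate is idle**, the degree drops and these coordinates fail. We use a quantity that is conserved along the circuit to find a direction of improvement. Saddles created by inserting idle gates into a local optimum were studied by Sack et al. [16]. Here we must handle every pattern of idle gates and show that the curvature never vanishes.

**SPSA** leaves saddles because scores are integers, so the mean score cannot move away from an integer without creating variance. We exploit this by comparing two independent runs, a variant of the two-trajectory idea of Jin et al. [17].

## 6 Specific Proofs

### 6.1 Pre-Requisites

We use one published fact about QAOA. For $0<t<1$, let

$$R=\begin{pmatrix}\sqrt t&\sqrt{1-t}\\ \sqrt{1-t}&-\sqrt t\end{pmatrix},\qquad A_j=\begin{cases}Z&j\text{ even},\\ RZR&j\text{ odd}.\end{cases}$$

Then $R^2=I$. If $t=\cos^2(\omega/2)$ with $0<\omega<\pi$, then $RZR=Z\cos\omega+X\sin\omega$. Put $\phi_{2j-1}=\gamma_j$ and $\phi_{2j}=-2\beta_j$, and define

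$$|\chi(t)\rangle=e^{i\phi_{2p+1}A_{2p+1}}\cdots e^{i\phi_1A_1}e^{i\phi_0A_0}|0\rangle .$$

The two extra angles $\phi_0$ and $\phi_{2p+1}$ do not affect $|\langle0|R|\chi\rangle|$.

**Fermionic reduction** ([6], restated in [4]). *On a ring of length $n$,*

$$F=2\lfloor n/2\rfloor-2\sum_{l=1}^{\lfloor n/2\rfloor}|\langle0|R|\chi(t_l)\rangle|^2,\qquad t_l=\cos^2(\omega_l/2),\tag{4}$$

*where $\omega_l=(2l-1)\pi/n$ for even $n$ and $\omega_l=2l\pi/n$ for odd $n$.*

### 6.2 Inputs

The inputs to the landscape argument are a depth $p\ge0$ and a finite positive measure $\mu$ on $(0,1)$. They define

$$f(\phi)=\int|\langle0|R|\chi(t)\rangle|^2\,d\mu(t),\qquad\phi\in\mathbb R^{2p+2}.$$

We use the following terms.

- $\phi$ is a **second-order point** if $\nabla f(\phi)=0$ and $\nabla^2f(\phi)\succeq0$.
- $\phi$ is **regular** if $\sin\phi_j\ne0$ for $1\le j\le2p$.
- $\mathbb C_m$ and $\mathbb R_m$ are the complex and real polynomials in $t$ of degree at most $m$. A bar conjugates coefficients, $|u|^2=u\bar u$, and real and imaginary parts are taken coefficientwise.

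**Proposition.** *Every second-order point of $f$ is a global minimum.*

The function $F$ is additive over components. By (4), every 2-regular graph therefore has $F=C_{\max}-f$ for a suitable $\mu$. So the Proposition implies Theorem 1.

### 6.3 The landscape (Theorem 1)

#### 6.3.1 Polynomial coordinates

Define $r$ and $s$ by $R|\chi\rangle=(\sqrt t\,r,\ \sqrt{1-t}\,s)^T$, so that

$$t|r|^2+(1-t)|s|^2=1.\tag{5}$$

Parts (a) and (b) below are standard in quantum signal processing [18]. We include their proof because it also gives (c).

**Lemma 1.**

*(a) We have $r,s\in\mathbb C_p$, and they have degree exactly $p$ if and only if $\phi$ is regular. If $\phi_{2p+1}=0$, their $t^p$ coefficients agree.*

*(b) Every pair of degree exactly $p$ satisfying (5) comes from a regular $\phi$. Knowing each of $r$ and $s$ up to a constant phase determines $\phi_1,\dots,\phi_{2p}$ modulo $\pi$.*

*(c) At a regular $\phi$, the derivative of $\phi\mapsto(r,s)$ is a bijection from $\mathbb R^{2p+2}$ onto*

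$$T=\{(u,v)\in\mathbb C_p^2:\ t\operatorname{Re}(\bar ru)+(1-t)\operatorname{Re}(\bar sv)=0\}.$$

*Proof.* Let $w=tr+(1-t)s$ and $d=r-s$. Then $|\chi\rangle=(w,\sqrt{t(1-t)}\,d)^T$, $r=w+(1-t)d$ and $s=w-td$. Starting from $r=s=1$, gate $j$ acts by

$$(r,s)\mapsto(e^{i\phi_j}r,\,e^{-i\phi_j}s)\quad(j\text{ odd}),\qquad(w,d)\mapsto(e^{i\phi_j}w,\,e^{-i\phi_j}d)\quad(j\text{ even}).\tag{6}$$

By induction, after gate $2m$ both $r$ and $s$ lie in $\mathbb C_m$, with the common $t^m$ coefficient $e^{i\phi_0}\prod_{j=1}^{2m}(2i\sin\phi_j)$. This proves (a).

For (b) we undo the gates, using subscripts for coefficients. Equation (5) forces $r$ and $s$ to have equal degrees and leading coefficients of equal modulus. Undoing the last gate must make those coefficients equal, which means $e^{2i\phi_{2p+1}}=r_p/s_p$.

Suppose $p\ge1$. After this step, $w\in\mathbb C_p$, $d\in\mathbb C_{p-1}$ and $|w|^2+t(1-t)|d|^2=1$. Hence $|w_p|=|d_{p-1}|$, and both are nonzero because $w_p-d_{p-1}=s_p\neq0$. Undoing gate $2p$ lowers the degree exactly when $e^{2i\phi_{2p}}=w_p/d_{p-1}$. The new degree is $p-1$ because $d_{p-1}\ne0$, so we can repeat.

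At degree zero, the pair consists of two unit complex numbers, which have the form $e^{i(\phi_0\pm\phi_1)}$. Finally, changing the two extra angles multiplies $r$ and $s$ by arbitrary independent phases. This proves (b).

The formulas just given extend smoothly to all nearby pairs in $\mathbb C_p^2$, if we discard the top coefficients at each step. So $\phi\mapsto(r,s)$ has a smooth local left inverse, and its derivative is injective. By (5), the image of the derivative lies in $T$.

Also by (5), $t\bar r$ and $(1-t)\bar s$ are coprime, and both have degree $p+1$. Hence $(u,v)\mapsto t\bar ru+(1-t)\bar sv$ is a bijection from $\mathbb C_p^2$ to $\mathbb C_{2p+1}$. The space $T$ is the preimage of $i\mathbb R_{2p+1}$, so it has real dimension $2p+2$. This proves (c). ∎

#### 6.3.2 A certificate at regular points

By (5), there is $W\in\mathbb R_{2p-1}$ such that

$$|r|^2=1+(1-t)W,\qquad|s|^2=1-tW.$$

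Define $\nu(x)=\int t(1-t)\,x(t)\,d\mu(t)$. Then $f=\int t\,d\mu+\nu(W)$.

Let $g=\gcd(r,\bar r)$ and $h=\gcd(s,\bar s)$, taken monic and hence real. By (5), $g$ is coprime to $(1-t)h$, and $h$ is coprime to $tg$.

**Lemma 2.** *Let $\phi$ be a regular second-order point. There are linear functionals $\Lambda_1,\Lambda_2$ on $\mathbb R[t]$, vanishing on the multiples of $g$ and of $h$ respectively, such that*

$$\nu(x)=\Lambda_1\big((1-t)x\big)-\Lambda_2(tx)\qquad\text{for all }x\in\mathbb R_{2p-1}.\tag{7}$$

*Both are nonnegative on squares, and $\phi$ is a global minimum of $f$.*

*Proof.* **First-order condition.** Write $r=gr_0$. Since $r_0$ and $\bar r_0$ are coprime, the kernel of $u\mapsto\operatorname{Re}(\bar ru)$ on $\mathbb C_p$ is $ir_0\mathbb R_{\deg g}$. Counting dimensions, its image consists of all multiples of $g$ in $\mathbb R_{2p}$. The same holds for $s$ and $h$.

So for any $x\in\mathbb R_{2p-1}$ divisible by $gh$, we can solve

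$$2\operatorname{Re}(\bar ru)=(1-t)x,\qquad2\operatorname{Re}(\bar sv)=-tx.\tag{8}$$

This pair $(u,v)$ lies in $T$. By Lemma 1(c) it comes from a direction in the angles, along which the derivative of $W$ is $x$. Hence $\nu(x)=0$.

Thus, on $\mathbb R_{2p-1}$, $\nu$ vanishes on the kernel of $x\mapsto\big((1-t)x\bmod g,\ -tx\bmod h\big)$. It therefore factors through this map, which gives (7).

Let $\phi'$ be any other point, with polynomials $r',s',W'$. Applying (7) to $W'-W$ gives the exact identity

$$f(\phi')-f(\phi)=\Lambda_1(|r'|^2)+\Lambda_2(|s'|^2)=\Lambda_1(|r'-r|^2)+\Lambda_2(|s'-s|^2).\tag{9}$$

**Second-order condition.** By (9) and Lemma 1(c), the quadratic form

$$Q(u,v)=\Lambda_1(|u|^2)+\Lambda_2(|v|^2)$$

is nonnegative on $T$.

Factor $g=g_1g_2$, where $g_1$ has only real roots and $g_2$ has none. By the Chinese remainder theorem, $\Lambda_1=\Lambda'+\Lambda''$, where $\Lambda'$ vanishes on multiples of $g_1$ and $\Lambda''$ on multiples of $g_2$. For $q\in\mathbb R_{\deg g}$ we have $(ir_0q,0)\in T$, and the residues of $q$ modulo $g_1$ and $g_2$ can be chosen independently. Hence

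$$\Lambda'(|r_0|^2q^2)\ge0\quad\text{and}\quad\Lambda''(|r_0|^2q^2)\ge0\qquad\text{for all }q\in\mathbb R[t].\tag{10}$$

**Real roots.** The polynomial $|r_0|^2$ is positive on $\mathbb R$. Hermite interpolation of its inverse square root gives a real polynomial $q_1$ with $|r_0|^2q_1^2\equiv1\pmod{g_1}$. Replacing $q$ by $q_1q$ in (10) shows that $\Lambda'(q^2)\ge0$.

**Nonreal roots.** We show that $\Lambda''=0$. Consider the function equal to $i$ on the upper half-plane and $-i$ on the lower. Its Hermite interpolant at the roots of $g_2$ is a real polynomial $q_2$ with $q_2^2\equiv-1\pmod{g_2}$. Replacing $q$ by $q_2q$ in (10) shows that $\Lambda''(|r_0|^2q^2)=0$ for all $q$. Every real polynomial is a difference of squares, so $\Lambda''$ vanishes on all multiples of $|r_0|^2$. If $r_0$ is constant, we are done.

Otherwise $\deg(gh)\le2p-1$, and (8) with $x=gh$ gives $(u,v)\in T$ with $2\operatorname{Re}(\bar r_0u)=(1-t)h$. If $q\in\mathbb R_{\deg g}$ is divisible by $g_1$, then $Q(ir_0q,0)=0$. A null vector of a nonnegative form is orthogonal to every vector, and in particular to $(u,v)$. This says that

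$$\Lambda''\big(q\operatorname{Im}(\bar r_0u)\big)=0.$$

The residue of $q$ modulo $g_2$ is arbitrary, so $\Lambda''$ vanishes on all multiples of $\operatorname{Im}(\bar r_0u)$. It therefore vanishes on all multiples of

$$|r_0|^2|u|^2-\big(\operatorname{Im}(\bar r_0u)\big)^2=\tfrac14(1-t)^2h^2 .$$

This polynomial is coprime to $g_2$, so $\Lambda''=0$.

We have shown that $\Lambda_1$ is nonnegative on squares. Exchanging $(r,g,t)$ with $(s,h,1-t)$ gives the same for $\Lambda_2$. Since $|r'|^2$ and $|s'|^2$ are sums of two real squares, (9) gives $f(\phi')\ge f(\phi)$. ∎

#### 6.3.3 Idle gates

For $0\le j\le2p$, insert the unitary $e^{\epsilon[A_0,A_1]}$ between gates $j$ and $j+1$. Let $\kappa_j$ be the derivative of $f$ with respect to $\epsilon$ at $\epsilon=0$.

**Lemma 3.**

*(a) At any critical point, $|\kappa_0|=|\kappa_1|=\dots=|\kappa_{2p}|$.*

*(b) At a regular second-order point with $f>0$, this common value is nonzero.*

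*Proof.* (a) Fix $1\le j\le2p$. Replace gate $j$ by $e^{i(\phi_j-y)A_j}e^{i\epsilon A_{j-1}}e^{iyA_j}$, and let $D(y)$ be the derivative of $f$ at $\epsilon=0$. At $y=0$ and $y=\phi_j$, the inserted gate merges with a neighbor. Hence

$$D(0)=\partial_{j-1}f=0,\qquad D(\phi_j)=\partial_{j+1}f=0.$$

The value $D(y)$ depends linearly on $ie^{-iyA_j}A_{j-1}e^{iyA_j}$, whose derivative in $y$ is $e^{-iyA_j}[A_j,A_{j-1}]e^{iyA_j}$. Hence $|D'(0)|=|\kappa_{j-1}|$ and $|D'(\phi_j)|=|\kappa_j|$.

Since $A_j^2=I$, we have $D(y)=D_0+D_1\cos2y+D_2\sin2y$ for some constants. So $(D')^2+4(D-D_0)^2$ is constant, and equal values of $D$ give equal values of $|D'|$.

(b) We may take $\phi_{2p+1}=0$. The commutator

$$[A_0,A_1]=4\sqrt{t(1-t)}\begin{pmatrix}0&1\\-1&0\end{pmatrix}$$

anticommutes with $R$. The insertion after gate $2p$ therefore changes $r$ at the rate $-4(1-t)s$, and

$$\kappa_{2p}=-8\,\nu\big(\operatorname{Re}(\bar rs)\big).$$

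The polynomial $\operatorname{Re}(\bar rs)$ is divisible by $gh$, and it has degree exactly $2p$ by Lemma 1(a). Suppose $\kappa_{2p}=0$. Then both sides of (7) vanish on this polynomial, so (7) holds on all of $\mathbb R_{2p}$.

Take $x=|r|^2$. By (5), $t|r|^2\equiv1\pmod h$, so

$$\int t(1-t)|r|^2\,d\mu=-\Lambda_2(t|r|^2)=-\Lambda_2(1)\le0.$$

Hence $r=0$ $\mu$-almost everywhere, which contradicts $f>0$. ∎

*Proof of the Proposition.* A point with $f=0$ is a global minimum. By Lemma 2, it remains to show that every second-order point with $f>0$ is regular. We use induction on $p$. For $p=0$ every point is regular.

Let $\phi$ be such a point, and suppose $\sin\phi_j=0$ for some $1\le j\le2p$. By periodicity, take $\phi_j=0$. Delete gate $j$ and merge its neighbors into one gate with angle $\phi_{j-1}+\phi_{j+1}$. This is a linear map from the hyperplane $\{\phi_j=0\}$ onto the parameter space of depth $p-1$, and it preserves $f$.

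The image $\tilde\phi$ is therefore a second-order point with $f>0$. By induction it is regular, so all of its $\kappa$ values are nonzero by Lemma 3. If $j\ge2$, then $\kappa_{j-2}(\phi)=\kappa_{j-2}(\tilde\phi)$. If $j=1$, then $\kappa_2(\phi)=\kappa_0(\tilde\phi)$. In both cases Lemma 3(a) gives $\kappa_j(\phi)\ne0$.

Now replace $(\phi_{j-1},0,\phi_{j+1})$ by $(\phi_{j-1}+y,\ \epsilon,\ \phi_{j+1}-y)$. This has the effect of replacing the idle gate by

$$e^{-iyA_{j-1}}e^{i\epsilon A_j}e^{iyA_{j-1}}=\exp\big(i\epsilon A_j+\epsilon y[A_{j-1},A_j]+O(\epsilon y^2)\big).$$

At $y=\epsilon=0$ we get $\partial_y^2f=0$ and $\partial_y\partial_\epsilon f=\pm\kappa_j\ne0$. The Hessian on this plane has negative determinant, contradicting $\nabla^2f\succeq0$. ∎

### 6.4 SPSA (Theorem 3)

From here on we reuse the letters of Section 6.3. The symbols $K$ and $b$ denote large and small positive constants, which may change from line to line. We write $\mathbb E_k$ for expectation given the history up to $\Theta_k$.

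Let $L=F^*-F$, a smooth function on the torus $(\mathbb R/2\pi\mathbb Z)^{2p}$. Let $\tau_k=a_k/c_k^2$, which decreases to zero. Write (2) as

$$\Theta_{k+1}=\Theta_k-a_k\big(m_k(\Theta_k)+\xi_k\big),\qquad m_k(\Theta)=\mathbb E_\Delta\Big[\frac{L(\Theta+c_k\Delta)-L(\Theta-c_k\Delta)}{2c_k}\,\Delta\Big].$$

Then $\mathbb E_k\xi_k=0$ and $|\xi_k|\le K/c_k$. By Taylor's theorem, $m_k=\nabla L+O(c_k^2)$, and the Jacobian of $m_k$ is $\nabla^2L+O(c_k^2)$. Both estimates are uniform in $\Theta$.

For the next two lemmas, fix a critical point $\Theta^\circ$ with $L(\Theta^\circ)>0$, and let $H=\nabla^2L(\Theta^\circ)$. By Theorem 1, $H$ has a negative eigenvalue. Let $P$ be the orthogonal projection onto the sum of its negative eigenspaces, and let $-\lambda$ be the negative eigenvalue closest to zero.

#### 6.4.1 Measurement noise

**Lemma 4.** *There is $\epsilon\in(0,1]$ such that, for large $k$ and $\Theta_k$ near $\Theta^\circ$,*

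$$\mathbb E_k|P\xi_k|^2\ge2\epsilon\,\big(1+\mathbb E_k|\xi_k|^2\big).$$

*Proof.* Let $\sigma(\Theta)\ge0$ be the variance of one measured score. This is a smooth function. Given $\Delta_k=\Delta$, the gradient estimate has bounded mean and covariance

$$\frac{\sigma(\Theta_k+c_k\Delta)+\sigma(\Theta_k-c_k\Delta)}{4Nc_k^2}\,\Delta\Delta^T.$$

Take a unit vector $v$ with $Hv=-\lambda v$, and set $J=\mathbb E_\Delta[(v\cdot\Delta)^2\,\Delta^T(\nabla^2\sigma)\Delta]$. Taylor's theorem and the law of total variance give

$$\mathbb E_k|\xi_k|^2\le K\Big(1+\frac{\sigma(\Theta_k)}{c_k^2}\Big),\qquad\mathbb E_k|P\xi_k|^2\ge\frac1{4N}\Big(\frac{2\sigma(\Theta_k)}{c_k^2}+J(\Theta_k)-Kc_k^2\Big).$$

If $\sigma(\Theta^\circ)>0$, the lemma follows. If $\sigma(\Theta^\circ)=0$, it is enough to show that $J(\Theta^\circ)>0$.

In that case $F(\Theta^\circ)$ is an integer and $S=\nabla^2\sigma(\Theta^\circ)\succeq0$. An integer-valued random variable $Y$ satisfies $\mathbb EY^2\ge|\mathbb EY|$. Applying this to the score minus $F(\Theta^\circ)$ gives

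$$\sigma(\Theta)\ge|F(\Theta)-F(\Theta^\circ)|-|F(\Theta)-F(\Theta^\circ)|^2.$$

Expanding along $v$ shows that $v^TSv\ge\lambda$. Hence $\mathbb E_\Delta[(v\cdot\Delta)S\Delta]=Sv\ne0$. Some $\Delta$ therefore has both $v\cdot\Delta\ne0$ and $S\Delta\ne0$. Its contribution to $J(\Theta^\circ)$ is positive, and all other contributions are nonnegative. ∎

#### 6.4.2 Leaving a saddle

Let $\ell_k=\lceil(\log k)^2/a_k\rceil$, which is $o(k)$. Let $R_k=\max_{k\le j\le k+\ell_k}|\Theta_j-\Theta_k|$.

**Lemma 5.** *There are $\delta,b>0$ such that, for large $k$, the condition $|\Theta_k-\Theta^\circ|<\delta$ implies $\Pr[R_k\ge\delta\mid\Theta_k]\ge bc_k^2$.*

*Proof.* Define $\psi(D)=|PD|^2-\epsilon|(I-P)D|^2$. Since $H\preceq-\lambda$ on the range of $P$ and $H\succeq0$ on its kernel,

$$-\nabla\psi(D)\cdot HD\ \ge\ 2\lambda|PD|^2\ \ge\ \lambda\psi(D)+\lambda\epsilon|D|^2.\tag{11}$$

Start two independent runs $\Theta_j$ and $\Theta_j'$ from the same $\Theta_k$. Let $D_j=\Theta_j-\Theta_j'$ and $\zeta_j=\xi_j-\xi_j'$. Let $\mathcal E_j$ be the event that both runs stay within $2\delta$ of $\Theta^\circ$ at times $k,\dots,j$. On $\mathcal E_j$,

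$$D_{j+1}=(I-a_jH_j)D_j-a_j\zeta_j,$$

where $H_j$ is the average Jacobian of $m_j$ on the segment between the runs. For small $\delta$ and large $k$, we have $\|H_j-H\|\le\lambda\epsilon/8$. Also, Lemma 4 and independence give $\mathbb E_j\psi(\zeta_j)\ge\epsilon(2+\mathbb E_j|\zeta_j|^2)$.

Set

$$Y_j=\psi(D_{j+1})-(1+\lambda a_j)\psi(D_j),\qquad V_j=a_j|D_j|^2+a_j^2\big(2+\mathbb E_j|\zeta_j|^2\big).$$

Then on $\mathcal E_j$ there are fixed constants $b_1,K_1>0$ such that

$$\mathbb E_jY_j\ge b_1V_j,\qquad|Y_j|\le K_1\tau_kc_k,\qquad\mathbb E_jY_j^2\le K_1\tau_kV_j.\tag{12}$$

The first bound follows by expanding $\psi(D_{j+1})$ and using (11), since the term linear in $\zeta_j$ has mean zero. The other two follow from $|D_j|\le4\delta$, $|\zeta_j|\le K/c_j$ and

$$|Y_j|\le K\big(a_j|D_j|^2+a_j|D_j||\zeta_j|+a_j^2|\zeta_j|^2\big).$$

Now define

$$z=\frac{b_1}{2K_1\tau_k},\qquad\Pi_j=\prod_{i=k}^{j-1}(1+\lambda a_i),\qquad U_j=\exp\big(-z\psi(D_j)/\Pi_j\big).$$

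Then $U_k=1$ and $U_{j+1}=U_j\exp(-zY_j/\Pi_{j+1})$. For large $k$ we have $|zY_j|\le1$. Using $e^{-x}\le1-x+x^2$ for $|x|\le1$, the bounds (12) and $V_j\ge2a_j^2$, we obtain

$$\mathbb E_jU_{j+1}\le U_j\exp\big(-zb_1a_j^2/\Pi_{j+1}\big)\qquad\text{on }\mathcal E_j.\tag{13}$$

Let $l=k+\ell_k$. The product $\Pi_l$ grows faster than any power of $k$. Since $a_j\ge a_k/2$ for $j\le l$, and $\lambda a_j/\Pi_{j+1}=1/\Pi_j-1/\Pi_{j+1}$, we have

$$\sum_{j=k}^{l-1}\frac{a_j^2}{\Pi_{j+1}}\ge\frac{a_k}{4\lambda}.$$

The events $\mathcal E_j$ decrease, so iterating (13) gives $\mathbb E[U_l\mathbf 1_{\mathcal E_l}]\le\exp(-zb_1a_k/(4\lambda))$. On $\mathcal E_l$ we have $U_l\ge\exp(-16\delta^2z/\Pi_l)$. Since $za_k$ is a constant multiple of $c_k^2$,

$$\Pr[\mathcal E_l]\le\exp\Big(-\frac{zb_1a_k}{4\lambda}+\frac{16\delta^2z}{\Pi_l}\Big)\le e^{-bc_k^2}.$$

By independence, $\Pr[\mathcal E_l]$ is the square of the probability that one run stays. So one run leaves the ball with probability at least a constant times $c_k^2$. Leaving requires $R_k\ge\delta$. ∎

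#### 6.4.3 Convergence

Write $L_j=L(\Theta_j)$ and $g_j=\nabla L(\Theta_j)$. Taylor's theorem gives

$$L_{j+1}\le L_j-\tfrac12a_j|g_j|^2-a_j\,g_j\cdot\xi_j+Ka_j(c_j^4+\tau_j).\tag{14}$$

*Proof of Theorem 3(a).* We may assume that $M$ is large. For $M\le j\le3M$, the numbers $a_j,c_j,\ell_j$ are within constant factors of their values at $M$. Taking expectations in (14) and summing gives

$$\frac1M\sum_{j=M}^{3M-1}\mathbb E|g_j|^2\le Ke_M,\qquad e_M=\frac1{Ma_M}+c_M^4+\tau_M.\tag{15}$$

By (3), $e_M\le Kc_M^2M^{-\rho}$.

For $M\le k<2M$, the Cauchy–Schwarz inequality and Doob's maximal inequality give

$$\mathbb ER_k^2\le K\ell_Ma_M^2\sum_{j=k}^{k+\ell_k-1}\big(\mathbb E|g_j|^2+c_M^4\big)+K\ell_Ma_M\tau_M.$$

By (15), the average of this over $k$ is at most $K(\log M)^4e_M$. On the other hand, Lemma 5 gives

$$\mathbb ER_k^2\ge b\delta^2c_k^2\,\Pr\big[|\Theta_k-\Theta^\circ|<\delta\big].$$

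So the average probability of lying in this ball is at most $K(\log M)^4M^{-\rho}$.

The critical points with $L\ge\varepsilon$ form a compact set, which is covered by finitely many such balls. On the rest of $\{L\ge\varepsilon\}$, the gradient is bounded away from zero. By (15) and Markov's inequality, the average probability of lying there is at most $Ke_M$. Adding these bounds proves (a). ∎

*Proof of Theorem 3(b).* Part (a) implies that $\liminf L_k=0$ almost surely. It remains to rule out upward excursions.

By Hoeffding's lemma, for a small constant $b$ the process

$$\exp\Big(\frac b{\tau_k}\sum_{j=k}^{l-1}\big(-a_j\,g_j\cdot\xi_j-\tfrac14a_j|g_j|^2\big)\Big),\qquad l\ge k,$$

is a supermartingale. It ever exceeds $k^2$ with probability at most $k^{-2}$. By Borel–Cantelli and (14), almost surely, for all large $k$ and all $l>k$,

$$L_l\le L_k+K\tau_k\log k+\sum_{j=k}^{l-1}a_j\Big(K(c_j^4+\tau_j)-\tfrac14|g_j|^2\Big).\tag{16}$$

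By Sard's theorem, the critical values of $L$ form a compact null set. So every interval $(0,\varepsilon)$ contains an interval $[y,y']$, with $y<y'$, on whose preimage $|\nabla L|$ is bounded away from zero.

For large $j$, the summand in (16) is negative whenever $L_j\in[y,y']$. Also $\tau_k\log k\to0$ and $|L_{k+1}-L_k|\le Ka_k/c_k\to0$. Hence $L_k$ crosses $[y,y']$ upward only finitely often. Since $\liminf L_k=0$, we conclude that $\limsup L_k\le\varepsilon$. ∎

*Proof of Theorem 3(c).* By Theorem 2, the maximizers are isolated and nondegenerate. The steps tend to zero, so by (b) the iterates converge to one of them. Near that point, $\frac14|\nabla L|^2\ge2bL$ for some $b>0$.

Put $\varepsilon_l=\tau_l\log l+c_l^4$. For large $l$ and $l/2\le k<k'\le l$, inequality (16) gives

$$L_{k'}\le L_k+K\varepsilon_l+\sum_{j=k}^{k'-1}a_j(K\varepsilon_l-2bL_j).$$

Let $K'=\max(K,K/b)$. If $L_k\le K'\varepsilon_l$ for some $k\in[l/2,l]$, then using the last such $k$ gives $L_l\le(K'+2K)\varepsilon_l$. This is the claimed rate.

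Otherwise, $L_{k'}\le2L_k-b\sum_{j=k}^{k'-1}a_jL_j$ throughout the range. In particular $L_j\ge L_{k'}/2$ for $k\le j<k'$, and so

$$L_{k'}\Big(1+\frac b2\sum_{j=k}^{k'-1}a_j\Big)\le2L_k.$$

The loss thus halves each time the gains add up to $6/b$. This happens at least a constant times $l^{1-\alpha}$ times in $[l/2,l]$. For large $l$, that contradicts $L_l>K'\varepsilon_l$. ∎

## Appendix A: Complete list of maxima (Theorem 2)

Let $G$ be a ring with $n\ge2p$. By Theorem 1, we need only consider global maxima. We first write

$$F=F_0-K\sum_{l=1}^pt_l|r(t_l)|^2,\tag{17}$$

with constants $F_0$ and $K>0$, and distinct nodes $t_l\in(0,1)$. For $n=2p$ and $n=2p+1$, this is (4).

For $n\ge2p+2$, the formula is due to [7], and it can be seen as follows. The function $t|r|^2$ is a cosine polynomial in $\omega$ of degree at most $2p+1$. It equals 1 at $\omega=0$ and 0 at $\omega=\pi$. Its mean over any $2p+2$ or more equally spaced points of the circle is its constant term. By (4), this mean is $1-F/n$. Evaluating it instead at the multiples of $\pi/(p+1)$ gives (17), with nodes at $\omega=l\pi/(p+1)$.

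In the cases $n=2p$, $n=2p+1$ and $n\ge2p+2$, respectively, take

$$r_*=\cos p\omega,\qquad r_*=\frac{\sin((2p+1)\omega/2)}{(2p+1)\sin(\omega/2)},\qquad r_*=\frac{\sin((p+1)\omega)}{(p+1)\sin\omega}.$$

These are the polynomials used in [4]. Each is a real polynomial in $t$ of degree $p$, with roots $t_1,\dots,t_p$. Each satisfies $r_*(1)=1$ and $|r_*|\le1$ on $[0,1]$.

**Counting.** We follow the root-counting idea of [5]. The polynomial $tr_*^2$ is less than 1 for $t<1$, and has positive derivative for $t\ge1$. So $S=(1-tr_*^2)/(1-t)$ is a polynomial of degree $2p$ that is positive on $\mathbb R$. A repeated root of $S$ would be a nonreal root of $(tr_*^2)'$, which Rolle's theorem excludes.

Thus $S$ has $p$ distinct conjugate pairs of roots. Up to phase, there are exactly $2^p$ polynomials $s$ with $|s|^2=S$, one for each choice of a root from every pair. By Lemma 1(b), each pair $(r_*,s)$ is realized by a unique set of angles modulo $\pi$, and these angles attain $F_0$. Conversely, at any maximizer $r$ vanishes at all the $t_l$ and $|r(1)|=1$. So $r$ equals $r_*$ up to phase, and there are no other maximizers.

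**Hessian.** By (17), a null direction of the Hessian gives $(u,v)\in T$ with $u(t_l)=0$ for all $l$. So $u$ is a constant multiple of $r$. Evaluating the equation of $T$ at $t=1$ shows that the constant is imaginary, and hence $\operatorname{Re}(\bar sv)=0$. Since $s$ and $\bar s$ are coprime, $v$ is an imaginary multiple of $s$. These are the directions produced by $\phi_0$ and $\phi_{2p+1}$. By Lemma 1(c), no nonzero direction in $\Theta$ produces them.

**Symmetry.** We have $R|\chi\rangle=U|0\rangle$, where

$$U=e^{i\phi_{2p+1}Z}R\,e^{i\phi_{2p}Z}R\cdots R\,e^{i\phi_0Z}$$

is unitary with determinant $-1$. The substitution $\phi_j\mapsto-\phi_{2p+1-j}$ replaces $U$ by $U^\dagger$, and therefore $(r,s)$ by $(\bar r,s)$. At a maximizer, $\bar r$ equals $r$ up to phase. Lemma 1(b) gives $\phi_j\equiv-\phi_{2p+1-j}\pmod\pi$ for $1\le j\le2p$. This is $\gamma_j\equiv2\beta_{p+1-j}$. ∎

## Appendix B: Complete calculations for the examples

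**The square.** Here $p=2$ and $r_*=8t^2-8t+1$. Take $\phi=(0,2x,x,-x,-2x,0)$. Applying (6) at $t=0$ and $t=1$ gives $r(0)=r(1)=1$. The $t^2$ coefficient of $r$ is $16\sin^2(2x)\sin^2x$.

With $y=\sin^2x$, we therefore have $r=r_*$ exactly when $8y^2(1-y)=1$. This equation factors as

$$(2y-1)(4y^2-2y-1)=0.$$

Its roots in $[0,1]$ give the four points in (1). By Theorem 2 there are no others.

**The path.** At $p=1$ on a triangle-free graph, Theorem 1 of [6] says that the edge $uv$ is cut with probability

$$\tfrac12+\tfrac14\sin4\beta\,\sin\gamma\,\big(\cos^{\deg u-1}\gamma+\cos^{\deg v-1}\gamma\big).$$

For a path with $n\ge4$ vertices, this gives

$$F=\tfrac{n-1}2+\tfrac12\,q(\gamma)\sin4\beta,\qquad q(\gamma)=\sin\gamma\,\big(1+(n-2)\cos\gamma\big).$$

The function $q$ has a negative local minimum at some $\gamma_0\in(\pi/2,\pi)$. So $(\gamma_0,-\pi/8)$ is a local maximum of $F$. It is not global, because $q(\pi-\gamma_0)=|q(\gamma_0)|+2\sin\gamma_0$.
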